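\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Ex}[1]{\langle #1\rangle}
\newcommand{\cbar}{\bar c}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\ph}{\hat p}
\newcommand{\pb}{\bar p}
\newcommand{\Zh}{\hat Z}
\newcommand{\Zb}{\bar Z}

\begin{document}

\title{The Phase Diagram of the Additive Uniform Noise Channel\\ for General Cost Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When is a discrete input optimal if the cost function has no prescribed curvature? We answer this question for the additive uniform noise channel with a peak amplitude and a cost constraint. Every differentiable cost has a single critical budget: under an active constraint, the capacity-achieving input is discrete at and below this budget and has a continuous component above it. We determine the threshold, and the masses and capacity of the discrete phase. We also prove that piecewise concave costs always give finitely many mass points, as had been observed numerically. For every convex cost we obtain the optimal input and the capacity in closed form. For every twice continuously differentiable cost we compute the continuous component in the limit of low noise.
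\end{abstract}

\section{Introduction}

Under a peak amplitude (PA) constraint, capacity is often achieved by finitely many input values. Smith \cite{smith} proved this for Gaussian noise and Oettli \cite{oettli} for piecewise constant noise. Sufficient conditions for broad classes of noise densities are given in \cite{das,tchamkerten,fahs}. For uniform noise, the outcome depends on the cost function. Stapmanns, Eilers, Dias, K\"uhn and Pfister \cite{stapmanns} studied increasing costs under a PA constraint. For concave costs they computed the optimal input, which is discrete. For strictly convex costs and an active constraint they showed that it has full support, but determined neither the input nor the capacity. They also reported numerical evidence that piecewise concave costs give discrete inputs. More recently, Zhang \cite{zhang} solved the case of quadratic cost without PA constraint, where the optimal input is absolutely continuous.

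For exactly which costs and budgets is the optimal input discrete, and what is it when it is not? We settle the first question for all differentiable costs, with no assumption on curvature or monotonicity. There is at most one transition as an active budget is tightened. It leads from a non-discrete to a discrete input, and an explicit inequality locates it. We settle the second question for all convex costs, for all continuous costs when the noise is at least as wide as the input range, and for all $C^2$ costs in the low-noise limit.

\section{Problem statement}

We consider the channel
\begin{equation}
Y=X+N,\qquad N\sim\mathrm{Uniform}(0,1),\qquad X\in[0,r],\qquad \Ex{c}\le\cbar ,
\end{equation}
where $\Ex{\cdot}$ is the expectation over the input. This is the channel of \cite{stapmanns} measured in units of the noise width. The cost $c:[0,r]\to\R$ is continuous, and further assumptions are stated where needed. Logarithms are natural.

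An input $\mu$ with distribution function $F$ has output density $p(y)=F(y)-F(y-1)$. Hence
\begin{equation}\label{eq:period}
\sum_{k\in\Z}p(y+k)=1,\qquad F(x)=\sum_{k\ge0}p(x-k).
\end{equation}
The mutual information is $I(\mu)=\int\eta(p)$, where $\eta(z)=-z\log z$. It is strictly concave because $p$ determines $\mu$, and weakly continuous by dominated convergence. So for each $\lambda\ge0$ there is a unique maximizer
\begin{equation}
\mu_\lambda=\operatorname*{argmax}_\mu\ \{I(\mu)-\lambda\Ex{c}_\mu\},
\end{equation}
and it is weakly continuous in $\lambda$. Its cost $\Gamma(\lambda)=\Ex{c}_{\mu_\lambda}$ is continuous and non-increasing, and runs from $\cbar^*=\Gamma(0)$ to $\Gamma(\infty)=\min c$.

For $\cbar\ge\cbar^*$ the optimal input is $\mu_0$. By \cite{oettli}, its support is
\begin{equation}
S_0=[0,r]\cap\big(\Z\cup(r+\Z)\big).
\end{equation}
We call a budget \emph{active} if $\min c<\cbar<\cbar^*$. Then $\cbar=\Gamma(\lambda)$ for some $\lambda>0$, and $\mu_\lambda$ is the unique capacity-achieving input. From now on $\lambda>0$, and a large $\lambda$ means a tight budget.

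\emph{Discrete} means purely atomic, with possibly infinitely many atoms. The components of $[0,r]\setminus S_0$ are called \emph{cells}. For a finite set $T$ with $\{0,r\}\subseteq T\subset[0,r]$, we write $c_T$ for the polygon that interpolates $c$ at the points of $T$. Empty sums are zero.

\section{Results}

\subsection{Capacity-achieving input distribution}

We use three tools. The first is the optimality condition of Smith \cite{smith}. The concavity on gaps was observed in \cite{stapmanns}.

\begin{lemma}[Optimality conditions]\label{lem:kkt}
Let $i(x)=i(x;\mu)=-\int_x^{x+1}\log p$. Then $\mu=\mu_\lambda$ if and only if, for some constant $K$,
\begin{equation}\label{eq:kkt}
i(x)\le K+\lambda c(x)\quad\text{on }[0,r],\qquad\text{with equality on }S=\operatorname{supp}\mu .
\end{equation}
In this case $i$ is absolutely continuous and $i'(x)=\log\frac{p(x)}{p(x+1)}$ a.e. Moreover, $S$ contains $0$ and $r$, no gap of $S$ is longer than $1$, and $i$ is concave on each gap.
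\end{lemma}

\begin{proof}
Gibbs' inequality gives $I(\nu)\le\int i(x;\mu)\,d\nu$, with equality for $\nu=\mu$. So \eqref{eq:kkt} is sufficient.

Now let $\mu=\mu_\lambda$ and $K=I(\mu)-\lambda\Ex{c}_\mu$. By monotone convergence, the derivative of the objective in the direction $\delta_x-\mu$ is $i(x)-K-\lambda c(x)$. This is non-positive and has $\mu$-mean zero. In particular $i$ is finite, so $\log p$ is integrable on $(0,r+1)$. This gives the absolute continuity of $i$, and hence equality on all of $S$. The statements on $S$ follow from $p>0$ a.e. On a gap $F$ is constant, so $p(x)$ is non-increasing and $p(x+1)$ is non-decreasing. Thus $i'$ is non-increasing there.
\end{proof}

The second tool recovers the input from $i'$. It rests on the first identity in \eqref{eq:period}, which Zhang \cite{zhang} used for the quadratic cost.

\begin{definition}
Let $s$ be integrable on $(0,r)$. For $0<t<1$ and $0\le k\le\lceil r-t\rceil$, put
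\begin{equation}
q_s(t+k)=\frac{e^{-s(t)-\dots-s(t+k-1)}}{Z_s(t)},\qquad
Z_s(t)=\sum_{j=0}^{\lceil r-t\rceil}e^{-s(t)-\dots-s(t+j-1)},
\end{equation}
and let $q_s=0$ outside $(0,r+1)$. For $0<x<r$, put
\begin{equation}\label{eq:LR}
L_s(x)=\sum_{0\le k<x}e^{s(x-1)+\dots+s(x-k)},\qquad
R_s(x)=\sum_{0\le k<r-x}e^{-s(x)-\dots-s(x+k)},\qquad
F_s=\frac{L_s}{L_s+R_s}.
\end{equation}
\end{definition}

\begin{lemma}[Gibbs representation]\label{lem:gibbs}
\mbox{}
\begin{enumerate}
\item The input $\mu_\lambda$ satisfies $p=q_{i'}$ and $F=F_{i'}$ a.e.
\item The function $q_s$ is a probability density, and for $x\in[0,r]$
\begin{equation}\label{eq:iq}
-\int_x^{x+1}\log q_s=\int_0^1\log Z_s+\int_0^x s .
\end{equation}
If $F_s$ agrees a.e.\ with a non-decreasing function, then it is the distribution function of an input whose output density is $q_s$.
\item On a cell, $F_s(x)$ is a fixed smooth function of the numbers $s(x+j)$ with $j\in\Z$ and $x+j\in(0,r)$. Its partial derivatives are
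\begin{equation}\label{eq:green}
\frac{\partial F_s(x)}{\partial s(x+j)}=F_s\big(\min\{x,x+j\}\big)\Big(1-F_s\big(\max\{x,x+j\}\big)\Big)\in\big(0,\tfrac14\big].
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
The function $q_s$ is determined a.e.\ by $\sum_kq_s(y+k)=1$ and $q_s(x)/q_s(x+1)=e^{s(x)}$. The optimal $p$ has these properties with $s=i'$. They imply
\[
\sum_{k\ge0}q_s(x-k)=q_s(x)L_s(x),\qquad \sum_{k\ge1}q_s(x+k)=q_s(x)R_s(x).
\]
So $q_s=1/(L_s+R_s)$ and $F_s(x)=\sum_{k\ge0}q_s(x-k)$ on $(0,r)$. Together with \eqref{eq:period}, this proves 1) and the last claim of 2). The two sides of \eqref{eq:iq} agree at $x=0$ and have the same derivative.

For 3), the same sums give
\[
\frac{\partial\log L_s(x)}{\partial s(x-j)}=\frac{F_s(x-j)}{F_s(x)}\quad(j\ge1),\qquad
-\frac{\partial\log R_s(x)}{\partial s(x+j)}=\frac{1-F_s(x+j)}{1-F_s(x)}\quad(j\ge0).
\]
Multiplying by $F_s(x)(1-F_s(x))$ yields \eqref{eq:green}. The bound holds because $F_s$ increases along $x+\Z$.
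\end{proof}

The third tool is unbiased random rounding.

\begin{lemma}[Rounding]\label{lem:round}
Let $T$ be finite, with $0,r\in T$ and $T=(T+\Z)\cap[0,r]$. If $c\ge c_T$, then $\mu_\lambda$ is carried by $T$.
\end{lemma}

\begin{proof}
Round $X\sim\mu_\lambda$ at random to one of its two neighbors in $T$, preserving the conditional mean. This replaces $F$ by its average on each interval between consecutive points of $T+\Z$. That partition is $1$-periodic, so $p$ is also replaced by its averages. By Jensen's inequality, $I$ does not decrease. The new cost is $\Ex{c_T}\le\Ex{c}$. By uniqueness, the rounded input equals $\mu_\lambda$.
\end{proof}

The main theorem requires two more definitions.

\begin{definition}\label{def:corner}
The cost has \emph{no convex corners} if, for all $x\in(0,r)$,
\[
\limsup_{\varepsilon\downarrow0}\frac{c(x+\varepsilon)+c(x-\varepsilon)-2c(x)}{\varepsilon}\le0 .
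\]
This includes all differentiable costs and all concave costs. If a polygon touches such a cost from below at an interior point, its slope cannot increase there.
\end{definition}

\begin{definition}\label{def:block}
Let $r\notin\N$, and write $r=n-1+\rho$ with $n=\lfloor r\rfloor+1$. The slopes of $c_{S_0}$ are
\[
a_j=\frac{c(j+\rho)-c(j)}{\rho},\qquad b_j=\frac{c(j+1)-c(j+\rho)}{1-\rho}.
\]
A \emph{block} is a pair of integers $0\le k\le l\le n-1$. To it we attach the set
\[
S_{kl}=\{0,1,\dots,l\}\cup\{k+\rho,\,k+1+\rho,\dots,r\}
\]
and the quantities
\begin{gather}
\Zh=\sum_{j=k}^{l+1}e^{-\lambda(a_k+\dots+a_{j-1})},\qquad
\Zb=\sum_{j=k}^{l}e^{-\lambda(b_k+\dots+b_{j-1})},\\
\kappa=\frac1\lambda\log\frac{\Zh}{\Zb},\qquad
\kappa'=\kappa+\sum_{j=k}^{l}a_j-\sum_{j=k}^{l-1}b_j .
\end{gather}
With the tent function $\tau(x)=\max\{0,\min\{(1-\rho)x,\rho(1-x)\}\}$, define on $[0,r]$
\begin{equation}
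v_{kl}(x)=c_{S_{kl}}(x)+\kappa\,\tau(x-k+1)+\kappa'\,\tau(l+1+\rho-x).
\end{equation}
The block is \emph{admissible} at $\lambda$ if $\kappa\ge0$, $\kappa'\ge0$ and $v_{kl}\le c$.

Finally, put
\begin{gather}
W=\sum_{j=0}^{k-1}e^{-\lambda c(j)}+e^{-\lambda c(k)}\Zh^{\rho}\Zb^{1-\rho}+\sum_{j=l+1}^{n-1}e^{-\lambda c(j+\rho)},\qquad
m=\frac{e^{-\lambda c(k)}\Zh^{\rho}\Zb^{1-\rho}}{W},\\
\ph_j=\frac m{\Zh}\,e^{-\lambda(a_k+\dots+a_{j-1})}\quad(k\le j\le l+1),\qquad
\pb_j=\frac m{\Zb}\,e^{-\lambda(b_k+\dots+b_{j-1})}\quad(k\le j\le l).
\end{gather}
Let $\nu_{kl}$ be the signed measure on $S_{kl}$ with mass $\alpha_j$ at $j$ and mass $\beta_j$ at $j+\rho$, where
\begin{equation}\label{eq:masses}
\alpha_j=\begin{cases}e^{-\lambda c(j)}/W,&j<k,\\ \sum_{h=j}^{l}(\pb_h-\ph_{h+1}),&k\le j\le l,\end{cases}
\qquad
\beta_j=\begin{cases}\sum_{h=k}^{j}(\pb_h-\ph_h),&k\le j\le l,\\ e^{-\lambda c(j+\rho)}/W,&j>l.\end{cases}
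\end{equation}
We abbreviate $S_k=S_{k,n-1}$, which is consistent with the notation $S_0$.
\end{definition}

\begin{theorem}[Main Theorem]\label{thm:main}
The input $\mu_\lambda$ has the following properties.
\begin{enumerate}
\item[I.] \emph{(Single transition.)} Let $c$ have no convex corners. Then all atoms of $\mu_\lambda$ lie in $S_0$, and there is $\lambda_c\in[0,\infty]$ such that
\[
\mu_\lambda\text{ is discrete}\iff\lambda\ge\lambda_c .
\]
Equivalently, an active budget gives a discrete input if and only if $\cbar\le\Gamma(\lambda_c)$. In the discrete phase, the support can only shrink as $\lambda$ grows. We have $\lambda_c=0$ if and only if $c\ge c_{S_0}$.
\begin{enumerate}
\item[Ia.] If $r\in\N$, then $\lambda_c\in\{0,\infty\}$. In the discrete phase, the mass at $j$ is proportional to $e^{-\lambda c(j)}$.
\item[Ib.] If $r\notin\N$, then $\mu_\lambda$ is discrete if and only if some block $(k,l)$ is admissible. In that case $\mu_\lambda=\nu_{kl}$.
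\item[Ic.] If $r\notin\N$ and $c$ is non-decreasing, let $k$ be the smallest index with $c\ge c_{S_k}$. If there is none, then $\lambda_c=\infty$. If $k\ge1$, then $\mu_\lambda$ is discrete if and only if the block $(k,n-1)$ satisfies
\begin{equation}\label{eq:threshold}
\Zh\le e^{\lambda M}\Zb,\qquad\text{where}\quad M=\inf_{k-1<x<k}\frac{c(x)-c_{S_k}(x)}{\tau(x-k+1)} .
\end{equation}
\end{enumerate}

\item[II.] \emph{(Piecewise concave costs.)} Let $c$ be concave on each interval of a partition $0=t_0<\dots<t_d=r$. Then $\mu_\lambda$ is carried by
\[
T=[0,r]\cap(\{t_0,\dots,t_d\}+\Z),
\]
so it has at most $(d+1)(\lfloor r\rfloor+1)$ atoms. For every partition there is such a cost for which the support is all of $T$.

\item[III.] \emph{(Convex costs.)} If $c$ is convex, then $F=F_{\lambda c'}$ a.e.\ on $(0,r)$. Outside $S_0$, the input has the same null sets as the periodized measure $\sum_jc''(\cdot+j)$, where $c''$ is taken on $(0,r)$. If $c'$ is locally absolutely continuous, the input has outside $S_0$ the density
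\begin{equation}\label{eq:density}
f(x)=\lambda\sum_{y\in(x+\Z)\cap(0,r)}c''(y)\,F(\min\{x,y\})\big(1-F(\max\{x,y\})\big).
\end{equation}
If $c'$ is bounded, every point of $S_0$ is an atom. For $r\le1$, any continuous cost has the same $\mu_\lambda$ as its convex envelope.

\item[IV.] \emph{(General costs.)} The support is $[0,r]$ if and only if $c$ is absolutely continuous and $F_{\lambda c'}$ agrees a.e.\ with a strictly increasing function. If $\varphi$ is convex and $c-\varphi$ is concave on $(0,r)$, then every Borel set $A\subseteq[0,r]\setminus S_0$ satisfies
\begin{equation}\label{eq:dom}
\mu_\lambda(A)\le\frac\lambda4\sum_{j\in\Z}\varphi''\big((A+j)\cap(0,r)\big).
\end{equation}
The constant $1/4$ is optimal.

\item[V.] \emph{(Low noise.)} Let $c(x)=g(x/r)$ with $g\in C^2[0,1]$, and let $r\to\infty$ and $\lambda\to\lambda_\infty\in(0,\infty)$. Let $\pi\propto e^{-\lambda_\infty g}$ be a probability density on $[0,1]$, with distribution function $\Pi$. Put $J=\pi\circ\Pi^{-1}$, and let $J_*$ be the convex envelope of $J$. Then the non-atomic part of $\mu_\lambda$ has a density $f$, and
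\begin{equation}\label{eq:lownoise}
rf(r\,\cdot)\to(J-J_*)\circ\Pi\quad\text{in }L^1(0,1),\qquad
\mu_\lambda(S_0)\to\int_0^1\frac{J_*(z)}{J(z)}\,dz .
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Case I]
\emph{Location of the atoms.} Suppose that $\mu=\mu_\lambda$ has an atom at $x_0\notin S_0$. Obtain $\mu^\varepsilon$ by splitting the mass of every point $x\in x_0+\Z$ equally between $x-\varepsilon$ and $x+\varepsilon$. For small $\varepsilon$ this is an input on $[0,r]$. For each $y\in x_0+\Z$, the output density changes by $\frac12(p(y)-p(y-))$ on $[y-\varepsilon,y)$ and by the opposite amount on $[y,y+\varepsilon)$. It is unchanged elsewhere. Therefore
\[
\lim_{\varepsilon\downarrow0}\frac{I(\mu^\varepsilon)-I(\mu)}{\varepsilon}
=\sum_{y\in x_0+\Z}\Big[2\eta\Big(\frac{p(y)+p(y-)}2\Big)-\eta(p(y))-\eta(p(y-))\Big].
\]
All terms are non-negative, and the term of the leftmost atom in $x_0+\Z$ is positive. The cost increases by at most $o(\varepsilon)$. This contradicts optimality.

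\emph{A discrete optimum has a concave $i$.} Let $\mu_\lambda$ be discrete, and hence carried by $S_0$. Then $p$ is a positive step function on $(0,r+1)$, and $i$ is a polygon with nodes in $S_0$. At an interior node that is an atom, the slope of $i$ cannot increase, by \eqref{eq:kkt} and Definition~\ref{def:corner}. Every other interior node lies in a gap, where Lemma~\ref{lem:kkt} applies. So $i$ is concave.

\emph{Integer $r$.} A discrete optimum has $p=\mu_\lambda\{j\}>0$ on $(j,j+1)$. So its support is $S_0$, and $-\log\mu_\lambda\{j\}=i(j)=K+\lambda c(j)$. Thus $i=K+\lambda c_{S_0}$, and \eqref{eq:kkt} gives $c\ge c_{S_0}$. Lemma~\ref{lem:round} gives the converse, for all $\lambda$. This proves Case I for $r\in\N$.

\emph{Non-integer $r$.} Appendix~\ref{app:discrete} proves Ib and Ic. It also shows that a discrete optimum stays discrete, with non-increasing support, when $\lambda$ grows. The set $\{\lambda>0:\mu_\lambda(S_0)=1\}$ is closed in $(0,\infty)$ by weak continuity, so it has the stated form. If $c\ge c_{S_0}$, then $\lambda_c=0$ by Lemma~\ref{lem:round}. Conversely, let $\lambda_c=0$. Since $\mu_\lambda\to\mu_0$, the support is all of $S_0$ for small $\lambda$. Then $i=K+\lambda c_{S_0}$, and hence $c\ge c_{S_0}$.
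\end{proof}

\begin{proof}[Proof of Case II]
The cost is concave between consecutive points of $T$, so $c\ge c_T$ and Lemma~\ref{lem:round} applies. For the last claim, take a convex polygon with corners at $t_1,\dots,t_{d-1}$ and apply Case III.
\end{proof}

\begin{proof}[Proof of Case III]
Let $s=\lambda c'$, which is non-decreasing and integrable. As $x$ increases, no term of $L_s(x)$ decreases and new terms enter. No term of $R_s(x)$ increases and terms leave. Hence $F_s$ is non-decreasing. By Lemma~\ref{lem:gibbs}, it defines an input for which $i-\lambda c$ is constant on $[0,r]$. By Lemma~\ref{lem:kkt}, this input is $\mu_\lambda$.

On a compact part of a cell, the derivatives \eqref{eq:green} are bounded above and away from zero. So the increments of $F$ are comparable to those of $\sum_jc'(\cdot+j)$, which proves the claim on null sets. The chain rule gives \eqref{eq:density}.

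If $c'$ is bounded, all terms in \eqref{eq:LR} are bounded above and away from zero. Then $F(0+)>0$ and $F(r-)<1$. At each other point of $S_0$ a term enters $L_s$ or leaves $R_s$, so $F$ jumps.

Finally, let $r\le1$ and let $c_*$ be the convex envelope of $c$. The optimum for $c_*$ is carried by $\{0,r\}\cup\operatorname{supp}c_*''$. On this set $c_*=c$, and everywhere $c_*\le c$. So this input satisfies \eqref{eq:kkt} for $c$.
\end{proof}

Case IV uses a one-dimensional form of the Lewy--Stampacchia inequality for obstacle problems \cite{lewy}.

\begin{lemma}\label{lem:LS}
If $\varphi$ is convex and $c-\varphi$ is concave on $(0,r)$, then $i(\cdot\,;\mu_\lambda)-\lambda\varphi$ is concave on $(0,r)$.
\end{lemma}

\begin{proof}
Put $\psi=i-\lambda\varphi$ and $\chi=K+\lambda(c-\varphi)$. Then $\chi$ is concave, $\psi\le\chi$ with equality on $S$, and $\psi$ is concave on each gap.

If $\psi$ is not concave, it has a chord $\ell$ over some $[x_1,x_2]$ such that $\psi-\ell$ has a negative minimum there. Let $x$ be the leftmost minimizer. If $x\notin S$, then $\psi-\ell$ is concave near $x$ and hence constant near $x$, which contradicts the choice of $x$. If $x\in S$, the concave function $\chi-\ell$ is non-negative at $x_1$ and $x_2$ and negative at $x$, which is impossible.
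\end{proof}

\begin{proof}[Proof of Case IV]
Full support gives $i=K+\lambda c$, and hence $F=F_{\lambda c'}$ a.e. The converse follows from Lemmas~\ref{lem:gibbs} and~\ref{lem:kkt}.

For almost all $x<y$ in the same cell, $F=F_{i'}$ together with \eqref{eq:green} and Lemma~\ref{lem:LS} gives
\[
F(y)-F(x)\le\frac14\sum_j\big(i'(y+j)-i'(x+j)\big)^+\le\frac\lambda4\sum_j\big(\varphi'(y+j)-\varphi'(x+j)\big).
\]
This proves \eqref{eq:dom}. For $r\le1$ and $c=\varphi=(x-r/2)^2$, the density \eqref{eq:density} equals $\lambda c''/4$ at $r/2$. So the constant cannot be lowered.
\end{proof}

\begin{proof}[Proof of Case V]
The idea is to plot masses against the quantile $F(x)$. The atoms then form a convex graph below $J$, which bounds them by $J_*$. A comparison with chords of $J$ bounds the density by $J-J_*$. The two bounds add up to the total mass, so both are attained. Appendix~\ref{app:lownoise} gives the details.
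\end{proof}

\begin{remark}[A transition inside the active regime]\label{rem:cubic}
Let $r=3/2$ and $c(x)=39x+6x^2-8x^3$. This cost is strictly increasing, and it is strictly convex on $[0,\frac14]$. Since $c'(0)=39<40=a_0$, the inequality $c\ge c_{S_0}$ fails. On $[0,1]$ we have $c-c_{S_1}=2x(1-x)(1+4x)$, and $c$ is concave on $[1,\frac32]$. So in Case Ic we have $k=1$, $a_1=16$ and
\[
M=\inf_{0<x<1}4\max\{x,1-x\}(1+4x)=4 .
\]
The optimal input is therefore discrete exactly when $1+e^{-16\lambda}\le e^{4\lambda}$, which gives $\lambda_c\approx0.0703$. Its support is then $\{0,1,\frac32\}$.
\end{remark}

\begin{remark}[Convex corners must be excluded in Case I]\label{rem:corner}
Let $r=5/2$, and let $c_0$ be the polygon with slopes $4,20,20,5,20$ on the five cells. By Case II its optimal input is carried by $S_0$. With $z=e^{-\lambda}$ and $s=\lambda c_0'$, the ratio $R_s/L_s$ takes the successive values
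\[
z^4+z^{24}+z^{44},\quad z^{20}+z^{25},\quad \frac{z^{24}(1+z^{20})}{1+z^4},\quad \frac{z^{25}}{1+z^{20}},\quad \frac{z^{44}}{1+z^4+z^{24}} .
\]
For large $\lambda$ these decrease, so $F_s$ is monotone and $i\equiv K+\lambda c_0$. For $z=4/5$ the third value is smaller than the fourth. Then $F_s$ is not monotone, so $i<K+\lambda c_0$ on some interval inside a cell.

Subtract from $c_0$ a small smooth bump supported in that interval. At $z=4/5$ the discrete optimum still satisfies \eqref{eq:kkt}. For large $\lambda$, a discrete optimum for the new cost would lie on $S_0$, by the splitting argument of Case I. It would thus coincide with the optimum for $c_0$, which violates \eqref{eq:kkt} on the bump. So for this cost, tightening the budget destroys discreteness.
\end{remark}

\subsection{Capacity}

\begin{theorem}\label{thm:cap}
For every continuous cost and every active budget, the capacity is
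\begin{equation}\label{eq:cap}
C=\min_{\lambda>0}\ \min_{u\le c}\Big\{\lambda\big(\cbar-u(0)\big)+\int_0^1\log Z_{\lambda u'}(t)\,dt\Big\},
\end{equation}
where $u$ ranges over absolutely continuous functions. The minimum is attained at any $\lambda$ with $\Gamma(\lambda)=\cbar$. For such a $\lambda$:
\begin{enumerate}
\item In the discrete phase of Case Ia, $C=\lambda\cbar+\log\sum_{j=0}^re^{-\lambda c(j)}$. In that of Case Ib, $C=\lambda\cbar+\log W$.
\item If $c$ is convex, then $u=c$ attains the minimum.
\item If $r\le1$, then $C=\lambda(\cbar-c(0))+\int_0^r\log(1+e^{-\lambda c_*'})$, where $c_*$ is the convex envelope of $c$.
\end{enumerate}
\end{theorem}

\begin{proof}
For a feasible $\mu$, Gibbs' inequality and \eqref{eq:iq} give
\[
I(\mu)\le-\int p\log q_{\lambda u'}=\int_0^1\log Z_{\lambda u'}+\lambda\big(\Ex{u}_\mu-u(0)\big),
\]
and $\Ex{u}_\mu\le\cbar$. By Lemmas~\ref{lem:kkt} and~\ref{lem:gibbs}, equality holds for $\mu=\mu_\lambda$ and $u=(i-K)/\lambda$. In particular $C=K+\lambda\cbar$. The values of $K$ and $u$ in 1)--3) are those found in the proof of Case Ia, in Lemma~\ref{lem:block} below, and in the proof of Case III.
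\end{proof}

The solution for convex costs does not need the PA constraint.

\begin{corollary}\label{cor:nopeak}
Let the input range be $\R$ or a closed half-line. Let $c$ be continuous and convex, with $c(x)\to\infty$ as $|x|\to\infty$. For every $\cbar>\min c$, the unique optimal input has distribution function $F_{\lambda c'}$ for some $\lambda>0$. Here the sums \eqref{eq:LR} include all terms whose arguments are interior to the range. For any interior point $x_0$, the capacity is
\[
C=\min_{\lambda>0}\{\lambda\cbar+K(\lambda)\},\qquad
K(\lambda)=-\lambda c(x_0)+\int_{x_0}^{x_0+1}\log(L_{\lambda c'}+R_{\lambda c'}) .
\]
If the range is $\R$ and $c$ is differentiable, the optimal input has no atoms.
\end{corollary}

\begin{proof}
Far from the origin, $c'$ has the sign of $x$ and is bounded away from zero. So the series converge locally uniformly, and $F_{\lambda c'}$ has exponential tails. As in Case III, it is the distribution function of an input $\mu_\lambda$ with $i=K(\lambda)+\lambda c$. This input has finite cost $\Gamma(\lambda)$, because $\int i\,d\mu_\lambda$ is the output entropy, which is finite. By Gibbs' inequality, every $\nu$ of finite cost satisfies
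\begin{equation}\label{eq:Kbound}
I(\nu)-\lambda\Ex{c}_\nu\le K(\lambda),
\end{equation}
with equality only for $\nu=\mu_\lambda$.

It remains to match the budget. The integrand in $K$ is convex and differentiable in $\lambda$, and hence so is $K$. By \eqref{eq:Kbound}, $\Gamma=-K'$, so $\Gamma$ is continuous and non-increasing. Comparison with a point mass, and \eqref{eq:Kbound} at $\lambda=1$, give
\[
\lambda(\Gamma(\lambda)-\min c)\le I(\mu_\lambda)\le K(1)+\Gamma(\lambda).
\]
So $\Gamma\to\min c$ as $\lambda\to\infty$. If $\Gamma$ stayed bounded as $\lambda\to0$, then so would $I(\mu_\lambda)$ and $K(\lambda)$. This contradicts \eqref{eq:Kbound}, since $I$ is unbounded over compactly supported inputs. Hence $\Gamma$ takes every value above $\min c$.

Finally, a differentiable convex cost on $\R$ has a continuous derivative, so $F_{\lambda c'}$ is continuous.
\end{proof}

\subsection{Discussion}

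For differentiable costs, Theorem~\ref{thm:main} decides at every active budget whether quantization is optimal. Concavity is not the criterion. The input is discrete at all budgets exactly when the cost lies above the single polygon $c_{S_0}$. For increasing concave costs, the sets $S_k$ and the masses \eqref{eq:masses} are those of \cite{stapmanns}, whose interleaved Boltzmann weights are the model for Definition~\ref{def:block}. Case Ib shows that these solutions, together with their two-sided versions for non-monotone costs, are the only discrete optima that a differentiable cost can produce when $r\notin\N$. Case II proves the numerical observation reported in \cite{stapmanns}.

Remark~\ref{rem:cubic} corrects one point of \cite{stapmanns}. Case III of the main theorem there states that, under an active constraint, every interval of strict convexity belongs to the support. The argument applies to gaps that lie inside this interval, so it is valid for costs that are strictly convex throughout. For a proper subinterval the statement fails, since a gap can extend beyond it.

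For convex costs, full support does not mean a continuous distribution. If $c'$ is bounded, all atoms of the unconstrained solution survive next to the continuous component. Corollary~\ref{cor:nopeak} shows that they are caused by the hard constraint, since they disappear when it is replaced by a differentiable convex penalty on $\R$. For $c(x)=x^2$ on $\R$, the corollary reduces to the solution of Zhang \cite{zhang}.

Case V provides an order parameter for the transition at low noise. The function $J$ is the one that appears in the isoperimetric problem for log-concave measures on the line \cite{bobkov}. It is convex exactly when $g$ is concave. Every other $C^2$ cost therefore leaves a continuous component of positive limiting mass.

Two problems remain open. We have no closed form for the non-discrete optimum of a general non-convex cost at a finite $r>1$, although Case IV and \eqref{eq:cap} apply to it. For costs with convex corners, Remark~\ref{rem:corner} rules out a threshold of the form in Case I, and we do not describe the set of budgets with a discrete optimum in general.

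\appendices

\section{Proof of Cases Ib and Ic}\label{app:discrete}

Throughout, $r\notin\N$ and $c$ has no convex corners.

\subsection{Prerequisites}

\begin{lemma}[Properties of a block]\label{lem:block}
\mbox{}
\begin{enumerate}
\item The measure $\nu_{kl}$ has total mass one and a positive output density on $(0,r+1)$, and $i(\cdot\,;\nu_{kl})=\log W+\lambda v_{kl}$. The mass $\beta_k$ has the sign of $\kappa$, and $\alpha_l$ has the sign of $\kappa'$.
\item Suppose that $c\ge c_{S_{kl}}$ and $\kappa,\kappa'\ge0$. Then $\nu_{kl}$ is a probability measure, with support $S_{kl}$ if $\kappa,\kappa'>0$. Moreover,
\[
\frac{d\kappa}{d\lambda}=\frac{d\kappa'}{d\lambda}\le0 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
1) Put $\beta_{k-1}=\alpha_{l+1}=0$. Since $\sum\ph_j=\sum\pb_j=m$, definition \eqref{eq:masses} gives
\begin{equation}\label{eq:heights}
\alpha_j+\beta_{j-1}=\ph_j\quad(k\le j\le l+1),\qquad \alpha_j+\beta_j=\pb_j\quad(k\le j\le l).
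\end{equation}
So the total mass is one. For these indices the output density is $\ph_j$ on $(j,j+\rho)$ and $\pb_j$ on $(j+\rho,j+1)$. It is $\alpha_j$ on $(j,j+1)$ for $j<k$, and $\beta_j$ on $(j+\rho,j+1+\rho)$ for $j>l$.

Direct evaluation gives $i=\log W+\lambda c$ at the points $0,\dots,k$, and at $j+\rho$ for $j>l$. On $[k,l+\rho]$ the slopes of $i$ are $\log(\ph_j/\ph_{j+1})=\lambda a_j$ and $\log(\pb_j/\pb_{j+1})=\lambda b_j$. So the identity holds on all of $S_{kl}$.

Between consecutive points of $S_{kl}$, the slope of $i$ can change only at $k-1+\rho$ and at $l+1$. It drops there by
\[
\log(\pb_k/\ph_k)=\lambda\kappa\qquad\text{and}\qquad\log(\pb_l/\ph_{l+1})=\lambda\kappa',
\]
respectively. This proves the formula for $i$. The claim on signs follows from $\beta_k=\pb_k-\ph_k$ and $\alpha_l=\pb_l-\ph_{l+1}$.

2) By Definition~\ref{def:corner}, the polygon $c_{S_{kl}}$ is concave. So $a_j\ge b_j\ge a_{j+1}$ for $k\le j<l$. Hence, for $k\le j\le l$,
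\begin{equation}\label{eq:ratios}
\frac{\pb_j}{\ph_j}=e^{\lambda\kappa+\lambda\sum_{h=k}^{j-1}(a_h-b_h)}\ge1,\qquad
\frac{\pb_j}{\ph_{j+1}}=e^{\lambda\kappa'+\lambda\sum_{h=j}^{l-1}(b_h-a_{h+1})}\ge1 .
\end{equation}
Thus all masses are non-negative, and they are positive if $\kappa,\kappa'>0$.

Let $H$ denote the entropy of a probability vector. The derivative of $\lambda^{-1}\log\Zh$ with respect to $\lambda$ is $-\lambda^{-2}H(\ph/m)$, and the same holds for $\Zb$ and $\pb$. Using \eqref{eq:heights} and \eqref{eq:ratios}, we obtain
\[
-m\lambda^2\frac{d\kappa}{d\lambda}=m\big[H(\ph/m)-H(\pb/m)\big]
=\sum_{j=k}^l\Big[\alpha_j\log\frac{\pb_j}{\ph_j}+\beta_j\log\frac{\pb_j}{\ph_{j+1}}\Big]\ge0 .
\]
The difference $\kappa'-\kappa$ does not depend on $\lambda$.
\end{proof}

\subsection{Proof}

\emph{Step A: the criterion Ib.} If $(k,l)$ is admissible, then $c\ge v_{kl}\ge c_{S_{kl}}$. By Lemma~\ref{lem:block}, $\nu_{kl}$ is an input satisfying \eqref{eq:kkt}, so it equals $\mu_\lambda$.

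Conversely, let $\mu_\lambda$ be discrete. We have shown that it is carried by $S_0$ and that $i$ is concave. In this step, write $\alpha_j$ and $\beta_j$ for its masses at $j$ and $j+\rho$, with $\beta_{-1}=\alpha_n=0$. Its output takes the positive values
\[
\ph_j=\alpha_j+\beta_{j-1}\quad(0\le j\le n),\qquad \pb_j=\alpha_j+\beta_j\quad(0\le j\le n-1).
\]
Concavity of $i$ at the points $j+\rho$ says that $\pb_j/\ph_j$ is non-decreasing in $j$. This ratio is at least $1$ for $j=0$, so $\beta_j-\beta_{j-1}=\pb_j-\ph_j\ge0$. Concavity at the integers says that $\pb_j/\ph_{j+1}$ is non-increasing. This ratio is at least $1$ for $j=n-1$, so $\alpha_j-\alpha_{j+1}=\pb_j-\ph_{j+1}\ge0$.

We have $\alpha_0=\ph_0>0$ and $\beta_{n-1}=\ph_n>0$. Let $k$ be the first index with $\beta_k>0$, and $l$ the last index with $\alpha_l>0$. Then $\beta_l=\ph_{l+1}>0$, so $k\le l$, and the support is $S_{kl}$.

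Equality in \eqref{eq:kkt} at consecutive points of $S_{kl}\cap[k,l+\rho]$ gives $\ph_j/\ph_{j+1}=e^{\lambda a_j}$ for $k\le j\le l$, and $\pb_j/\pb_{j+1}=e^{\lambda b_j}$ for $k\le j<l$. Both $\sum_{j=k}^{l+1}\ph_j$ and $\sum_{j=k}^{l}\pb_j$ equal the mass of $[k,l+\rho]$. Equality at $k$ shows that this mass is $e^{-K-\lambda c(k)}\Zh^\rho\Zb^{1-\rho}$. Every other atom $x$ has mass $e^{-K-\lambda c(x)}$. Normalization gives $e^K=W$, and so $\mu_\lambda=\nu_{kl}$.

By part 1) of Lemma~\ref{lem:block}, $\kappa,\kappa'>0$. The inequality in \eqref{eq:kkt} is $v_{kl}\le c$. So $(k,l)$ is admissible.

\emph{Step B: discreteness persists.} Let $\mu_{\lambda_0}$ be discrete, with support $S_{kl}$. By Step A, the block is admissible at $\lambda_0$ with $\kappa,\kappa'>0$. Let $\lambda_1\in(\lambda_0,\infty]$ be the first later value at which $\kappa$ or $\kappa'$ vanishes. By Lemma~\ref{lem:block}, both are non-increasing up to $\lambda_1$, and hence so is $v_{kl}$. The block therefore remains admissible for all finite $\lambda\in[\lambda_0,\lambda_1]$, and the support is $S_{kl}$ for $\lambda_0\le\lambda<\lambda_1$.

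If $\lambda_1<\infty$, then $\beta_k=0$ or $\alpha_l=0$ at $\lambda_1$. So $\mu_{\lambda_1}$ is discrete, and its support is a proper subset of $S_{kl}$. Induction on the size of the support shows that $\mu_\lambda$ is discrete for all $\lambda\ge\lambda_0$, with non-increasing support.

\emph{Step C: the criterion Ic.} Let $c$ be non-decreasing, and let $\mu_\lambda$ be discrete with support $S_{jl}$. We first show that $l=n-1$. Otherwise, in the notation of Step A, $\pb_{l+1}/\ph_{l+1}\ge\pb_j/\ph_j>1$, so $\beta_{l+1}>\beta_l$. The slope of $i$ on $(l+1,l+1+\rho)$ is then $\log(\beta_l/\beta_{l+1})<0$. This gives
\[
i(l+1)>i(l+1+\rho)=K+\lambda c(l+1+\rho)\ge K+\lambda c(l+1),
\]
contrary to \eqref{eq:kkt}. So the support is $S_j$, and $c\ge v_{j,n-1}\ge c_{S_j}$. In particular, $\lambda_c=\infty$ if no index satisfies this inequality.

Now let $k\ge1$ be the smallest such index, and let $\kappa,\kappa'$ belong to the block $(k,n-1)$. Concavity of $c_{S_k}$ and $a_{n-1}\ge0$ give $\kappa'\ge\kappa$. So this block is admissible exactly when $0\le\kappa\le M$. Condition \eqref{eq:threshold} reads $\kappa\le M$.

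Suppose that $\kappa(\lambda)\le M$. Since $\kappa\to\infty$ as $\lambda\downarrow0$, there is $\lambda'\le\lambda$ with $0\le\kappa(\lambda')\le M$. Steps A and B show that $\mu_\lambda$ is discrete.

Conversely, suppose that $\mu_\lambda$ is discrete and $\kappa>M$. Its support is $S_j$ with $j\ge k$. The case $j=k$ is excluded by Step A, so $j>k$. By Lemma~\ref{lem:block}, $\nu_{k,n-1}$ is a probability measure with support $S_k$, on which $i-\lambda c$ is constant. By Gibbs' inequality, it is the unique maximizer among inputs carried by $S_k$. Since $S_j\subsetneq S_k$, the input $\mu_\lambda$ is a different maximizer among these inputs. This contradiction completes the proof. \hfill$\square$

\section{Proof of Case V}\label{app:lownoise}

All error terms below are uniform in the position. Note that $J\in C^2[0,1]$, with $J''\circ\Pi=-\lambda_\infty g''/\pi$.

\emph{Step A: the output.} Let $B=\max|g''|$ and $\varphi(x)=Bx^2/(2r^2)$. Then $c-\varphi$ is concave and $c+\varphi$ is convex. By \eqref{eq:dom}, $\mu_\lambda$ has a bounded density $f$ outside $S_0$.

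Put $w=K+\lambda c-i$. By Lemma~\ref{lem:LS}, $w+2\lambda\varphi$ is convex. In other words, $w''\ge-\sigma$ with $\sigma=2\lambda B/r^2$. Every $x\in(0,r)$ has points $x_-<x<x_+$ of $S$ within distance $1$. Since $w\ge0$ vanishes at these points, its right derivative at $x_-$ is non-negative and its left derivative at $x_+$ is non-positive. Hence $|w'(x)|\le\sigma$, that is,
\[
i'(x)=\frac\lambda r\,g'(x/r)+O(r^{-2}).
\]
Inserting this into $p=q_{i'}$ and evaluating the Riemann sums gives
\begin{equation}\label{eq:bulk}
F(x)=\Pi(x/r)+o(1)\quad(0\le x\le r),\qquad rp(y)=J(F(y))+o(1)\quad(0\le y<r+1).
\end{equation}
In particular, for a fixed $\lambda$ the cost $\Gamma(\lambda)$ tends to the mean of $g$ under the density proportional to $e^{-\lambda g}$. This mean is strictly decreasing in $\lambda$ for non-constant $g$. So Case V covers every fixed budget $\cbar\in(\min g,\int_0^1g)$, with $\lambda_\infty$ determined by $\int g\pi=\cbar$.

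\emph{Step B: an upper bound on the density.} On each cell, $F$ is Lipschitz. By \eqref{eq:bulk}, $p$ is bounded away from zero, so $w'$ is Lipschitz on each cell as well. Since $w'$ vanishes on $S\setminus S_0$, we have $i''=\lambda c''$ a.e.\ on $S$.

Fix $t\in(0,1)$ outside a null set. Let $x_j=t+j$, $F_j=F(x_j)$ and $f_j=f(x_j)$ for $-1\le j\le n_t:=\lceil r-t\rceil$. Then $F_{-1}=0$, $F_{n_t}=1$ and $f_{-1}=f_{n_t}=0$. Differentiating $i'(x)=\log(p(x)/p(x+1))$ gives, for $0\le j<n_t$,
\[
i''(x_j)=\frac{f_j-f_{j-1}}{F_j-F_{j-1}}-\frac{f_{j+1}-f_j}{F_{j+1}-F_j}.
\]
Consider the polygon through the points $(F_j,rf_j)$. At each node with $f_j>0$, its slope drops by $r\,i''(x_j)=\lambda g''(x_j/r)/r$.

Consider also the polygon through the points $(F_j,J(F_j))$. At the node $F_j$, its slope drops by
\[
-J''(\zeta)\,\frac{F_{j+1}-F_{j-1}}2=\frac{\lambda g''(x_j/r)}{r}+o(1/r),
\]
for some $\zeta\in(F_{j-1},F_{j+1})$. Here we used \eqref{eq:bulk}.

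The difference of the two polygons passes through the points $(F_j,J(F_j)-rf_j)$. Its slope changes by $o(1/r)$ at each node with $f_j>0$, and there are at most $r+1$ such nodes. Between two consecutive nodes with $f_j=0$, it is therefore within $o(1)$ of a chord of $J$. Every chord of $J$ lies above $J_*$. Hence
\begin{equation}\label{eq:upperf}
rf(x)\le(J-J_*)(F(x))+o(1)\qquad\text{for a.e. }x\in(0,r).
\end{equation}

\emph{Step C: an upper bound on the atoms.} By Lemma~\ref{lem:LS}, $i'$ has no upward jumps. So for $x\in(0,r)$,
\[
\frac{p(x)}{p(x-)}\le\frac{p(x+1)}{p((x+1)-)} .
\]
Subtracting $1$ from both sides gives
\[
\frac{\mu_\lambda\{x\}-\mu_\lambda\{x-1\}}{F(x-)-F((x-1)-)}\le\frac{\mu_\lambda\{x+1\}-\mu_\lambda\{x\}}{F((x+1)-)-F(x-)} .
\]
The set $S_0$ consists of one or two progressions of step $1$. Along each of them, the polygon through the points $(F(x-),r\mu_\lambda\{x\})$ is thus convex. By \eqref{eq:bulk}, these polygons are uniformly bounded and their domains exhaust $(0,1)$.

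Any sequence $r\to\infty$ therefore has a subsequence along which the number of progressions is constant and the polygons converge locally uniformly on $(0,1)$. Let $A$ be the sum of the limits, which is convex. For $1\le x\le r$, the interval $(x-1,x]$ contains one point of each progression and has mass $p(x)$. So $A\le J$ by \eqref{eq:bulk}, and hence $A\le J_*$. Every atom has mass $O(1/r)$, so the two ends contribute negligibly, and
\begin{equation}\label{eq:uppera}
\limsup\mu_\lambda(S_0)\le\int_0^1J_*(\Pi(\xi))\,d\xi .
\end{equation}

\emph{Step D: conclusion.} By \eqref{eq:bulk} and \eqref{eq:upperf},
\[
\limsup\int_0^rf\le\int_0^1(J-J_*)(\Pi(\xi))\,d\xi .
\]
This bound and \eqref{eq:uppera} add up to $\int_0^1\pi=1$, while $\mu_\lambda(S_0)+\int_0^rf=1$. So both masses converge to their bounds. Convergence of $\int_0^rf$, together with the one-sided estimate \eqref{eq:upperf}, gives convergence in $L^1$. The substitution $z=\Pi(\xi)$ yields the second limit in \eqref{eq:lownoise}. \hfill$\square$

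\begin{thebibliography}{9}

\bibitem{smith}
J.~G. Smith, ``The information capacity of amplitude- and variance-constrained scalar Gaussian channels,'' \emph{Information and Control}, vol.~18, pp. 203--219, 1971.

\bibitem{oettli}
W.~Oettli, ``Capacity-achieving input distributions for some amplitude-limited channels with additive noise,'' \emph{IEEE Trans. Inf. Theory}, vol.~20, no.~3, pp. 372--374, 1974.

\bibitem{das}
A.~Das, ``Capacity-achieving distributions for non-Gaussian additive noise channels,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2000, p.~432.

\bibitem{tchamkerten}
A.~Tchamkerten, ``On the discreteness of capacity-achieving distributions,'' \emph{IEEE Trans. Inf. Theory}, vol.~50, no.~11, pp. 2773--2778, 2004.

\bibitem{fahs}
J.~Fahs and I.~Abou-Faycal, ``On properties of the support of capacity-achieving distributions for additive noise channel models with input cost constraints,'' \emph{IEEE Trans. Inf. Theory}, vol.~64, no.~2, pp. 1178--1198, 2018.

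\bibitem{stapmanns}
J.~Stapmanns, L.~Eilers, C.~Dias, T.~K\"uhn, and J.-P. Pfister, ``Phase transitions of the additive uniform noise channel with peak amplitude and cost constraint,'' arXiv:2510.12427, 2025.

\bibitem{zhang}
Y.~Zhang, ``Capacity of uniform noise channels under average input power constraints,'' arXiv:2607.14352, 2026.

\bibitem{lewy}
H.~Lewy and G.~Stampacchia, ``On the smoothness of superharmonics which solve a minimum problem,'' \emph{J. Analyse Math.}, vol.~23, pp. 227--236, 1970.

\bibitem{bobkov}
S.~G. Bobkov, ``Extremal properties of half-spaces for log-concave distributions,'' \emph{Ann. Probab.}, vol.~24, no.~1, pp. 35--48, 1996.

\end{thebibliography}

\end{document}
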